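# Exact Power and the Price of Shape in Structured Correlation Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider detecting an unknown region on which two random fields are correlated. We show that the transition from impossible to possible detection follows a Gaussian power curve, and we find its width. A rank-based scan attains the curve without knowing the marginal distributions, the correlation or the size of the region. It remains optimal for regions of as few as three pixels, and it applies to libraries of exponential entropy. For convex regions of bounded eccentricity in dimension $d$, we determine the exact order of the cost of not knowing the shape. The cost is negligible for $d=2$, shifts the power curve for $d=3$, and exceeds the width of the transition for $d\ge4$.

## 1 Introduction

In dual-channel fluorescence microscopy, evidence that two proteins interact comes from a part of the image where their intensities vary together. The position, size and outline of that part are unknown, and the intensities are recorded on a scale that depends on the instrument. It is natural to ask how much power each of these unknowns costs.

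Let $\mathbb I$ be a set of $n$ pixels and $\mathcal R$ a library of subsets of $\mathbb I$, each with at least three elements. At pixel $i$ we observe

$$X_i=f(Z_i),\qquad Y_i=g(W_i), \tag{1}$$

where $f$ and $g$ are unknown strictly increasing functions. The pairs $(Z_i,W_i)$ are independent and bivariate normal with standard marginals. Under the null distribution $\mathbb P_0$, every pair is uncorrelated. Under the alternative $\mathbb P_{R,\rho}$, the correlation is $\rho\in(-1,1)$ on a region $R\in\mathcal R$ and zero elsewhere.

This problem was introduced, for affine $f$ and $g$, by Wang, Fan, Pocock and Yuan (2016), hereafter WFPY. We refer throughout to the April 2016 version of their paper. For libraries with polynomial covering numbers and $|R|\to\infty$, their Theorems 2 and 3 place the detection boundary at

$$|R|\log\frac1{1-\rho^2}=(2\pm\delta_n)\log\frac n{|R|},\qquad \delta_n\sqrt{\log(n/|R|)}\to\infty. \tag{2}$$

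They say nothing about the power between these two levels.

More is known for shifts in the mean. Size-dependent calibration goes back to Dümbgen and Spokoiny (2001). Sharpnack and Arias-Castro (2016) obtained the limiting power $\alpha+(1-\alpha)\Phi(\cdot)$ for scans over rectangles with sides much longer than $\log n$, in known Gaussian noise. Arias-Castro, Candès and Durand (2011) showed that an unknown thick shape does not affect the leading term of the boundary, but their bounds differ at the next order. Arias-Castro, Castro, Tánczos and Wang (2018) analyzed a rank scan over intervals, with a guarantee that loses a small constant factor in the normal model. For correlation, Arias-Castro, Huang and Verzelen (2020) studied model (1) with unstructured sparse alternatives, where their rank test attains the boundary except in the very sparse regime.

To describe our results, let $I(\rho)=-\frac12\log(1-\rho^2)$, and put

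$$\lambda_a=\log\frac{en}a,\qquad m_a=\min\{a,\lambda_a\},\qquad \sigma_a^2=a\left(1-e^{-2\lambda_a/a}\right).$$

Then $m_a/2\le\sigma_a^2\le2m_a$. We measure the strength of an alternative by

$$z(R,\rho)=\frac{|R|\,I(\rho)-\lambda_{|R|}}{\sigma_{|R|}}.$$

We improve on (2) in three ways.

- **Exact power.** When $|R|\to\infty$ and $n/|R|\to\infty$, the minimax power at strength $z$ tends to $\alpha+(1-\alpha)\Phi(z)$. The transition has width $\sqrt{m_{|R|}}$, which is of smaller order than $\sqrt{\log(n/|R|)}$ when $|R|\ll\log n$. Moreover, $z\to\infty$ suffices for detection at every size $3\le|R|\le n$. The test of WFPY does not have this property.
- **Unknown marginals.** These results are achieved from ranks alone, and they match lower bounds for tests that know $f$ and $g$.
- **Nonparametric shapes.** Covering numbers may grow exponentially. For convex regions in dimension $d$, the boundary for $|R|I(\rho)$ moves up by an amount of exact order $m_{|R|}^{(d-1)/(d+1)}$.

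Section 2 defines the test, Section 3 treats convex regions, and Section 4 states the optimality results. The main proofs are in Section 5, and the Appendix contains the auxiliary results.

## 2 Structured Correlation Detection

### 2.1 Complexity of the library

A *scale* is a number $A=2^{-k}n\ge3$ with $k\in\{0,1,\dots\}$. Write $\mathcal R(A)=\{R\in\mathcal R:A/2<|R|\le A\}$, and ignore scales at which this collection is empty. Call $A$ *small* if $A\le\lambda_A$ and *large* otherwise. Large scales satisfy $A>\frac12\log n$. Fix $\gamma\in(0,1)$.

**Condition (C$_\gamma$).** There is a constant $c_0$ and, for each scale $A$, a collection $\mathcal S(A)$ of nonempty subsets of $\mathbb I$ with

$$\log|\mathcal S(A)|\le\lambda_A+c_0m_A^\gamma, \tag{3}$$

such that each $R\in\mathcal R(A)$ has a representative $S\in\mathcal S(A)$ satisfying

$$S=R\ \text{ if $A$ is small},\qquad |R\triangle S|\le\tfrac14\lambda_A^{\gamma-1}|R|\ \text{ if $A$ is large}. \tag{4}$$

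The assumptions of WFPY imply (C$_\gamma$) for every $\gamma\in(0,1)$. They assume $|\mathcal R(A)|\le CnA^C$, which gives (3) at small scales. They also assume that $\mathcal R(A)$ has an $\epsilon$-cover with at most $C(n/A)\lambda_A^C\epsilon^{-C}$ elements under the semimetric $1-|R\cap S|/\sqrt{|R||S|}$. Sets at distance at most $\epsilon\le1/4$ satisfy $|R\cap S|\ge(1-\epsilon)^2\max\{|R|,|S|\}$, and hence $|R\triangle S|\le8\epsilon|R|$. Taking $\epsilon=\lambda_A^{\gamma-1}/32$ gives (3) and (4) at large scales.

For the general lower bound we keep their packing assumption.

**Condition (P).** For a constant $c_1>0$, the collection $\mathcal R(A)$ contains at least $c_1n/A$ pairwise disjoint sets.

### 2.2 A rank-based scan statistic

We use the randomized normal scores of Bell and Doksum (1965). Draw two independent standard normal samples $Z'$ and $W'$ of size $n$, independently of the data. If $X_i$ has rank $j$ among the $X$'s, let $\tilde Z_i$ be the $j$th order statistic of $Z'$. Define $\tilde W_i$ in the same way from the $Y$'s and $W'$. For $S\subset\mathbb I$, let

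$$r_S=\frac{2\sum_{i\in S}\tilde Z_i\tilde W_i}{\sum_{i\in S}(\tilde Z_i^2+\tilde W_i^2)}.$$

This is Fisher's intraclass correlation with known mean. Unlike Pearson's coefficient, it spends no degrees of freedom on centering within $S$, which matters for small regions. Our statistic is

$$T=\max_A\max_{S\in\mathcal S(A)}\Big\{|S|\,I(r_S)-\log|\mathcal S(A)|-2\log(1+m_A)\Big\}.$$

Scanning a net follows Arias-Castro, Donoho and Huo (2005). Weighting blocks of scales follows Walther (2010) and Walther and Perry (2022). Our weights keep the extra penalty bounded at both ends of the range of sizes.

**Theorem 1.** *The null distribution of $T$ does not depend on $f$ or $g$, and $\mathbb P_0(T>x)\le3e^{-x}$ for all $n$ and all $x>0$.*

We reject when $T$ exceeds its null $(1-\alpha)$-quantile $q_\alpha$. By Theorem 1, $q_\alpha\le\log(3/\alpha)$. Under (C$_\gamma$), the scan involves $n^{1+o(1)}$ sets at most.

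## 3 Correlation Detection on a Lattice

Let $\mathbb I=\{1,\dots,\ell\}^d$ with $d\ge2$ fixed. For a constant $M\ge\sqrt d$, let $\mathcal R_{\rm conv}$ consist of all sets $R=\Gamma\cap\mathbb I$ such that $\Gamma\subset\mathbb R^d$ is convex, $|R|\ge3$, and

$$\operatorname{diam}(R)\le M|R|^{1/d}.$$

The last requirement rules out very elongated regions. There is no restriction on smoothness or on the number of vertices.

**Proposition 1.** *The library $\mathcal R_{\rm conv}$ satisfies (C$_\gamma$) with $\gamma=(d-1)/(d+1)$.*

The classical entropy bound for convex bodies does not suffice by itself. When $A$ is only moderately larger than $\log n$, (4) allows fewer errors than there are pixels on the boundary of $R$. We obtain this accuracy by approximating the convex hull of $R$ from outside, where a thin shell contains few lattice points however thin it is (Lemma 3).

## 4 Optimality

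All limits are as $n\to\infty$. The quantities $R,\rho,A,z,f,g$ may depend on $n$, and $\alpha\in(0,1)$ is fixed unless stated otherwise. We begin with the power of the test.

**Theorem 2.** *Assume (C$_\gamma$). There is a constant $C_1$, depending only on $c_0$ and $\gamma$, such that the following hold for any $R\in\mathcal R$ and $\rho$, with $m=m_{|R|}$.*

*(i) If $m\to\infty$, then*

$$\mathbb P_{R,\rho}(T>q_\alpha)\ge\Phi\left(z(R,\rho)-C_1m^{\gamma-1/2}\right)-o(1).$$

*Here $\alpha$ may tend to zero, provided that $\log(1/\alpha)=o(\sqrt m)$.*

*(ii) If $m$ is bounded and $z(R,\rho)\to\infty$, then $\mathbb P_{R,\rho}(T>q_\alpha)\to1$.*

*Both statements remain true with $\log(3/\alpha)$ in place of $q_\alpha$.*

The auxiliary samples can be averaged out. Let $\bar T=2\log\mathbb E(e^{T/2}\mid\text{ranks})$. Theorem 1 gives $\mathbb E_0e^{\bar T/2}\le2\sqrt3$, so rejecting when $\bar T>\log(12/\alpha^2)$ has level $\alpha$. By Markov's inequality, $\mathbb P(T>\bar T+x)\le e^{-x/2}$ under any alternative. Letting $x\to\infty$ after $n$ shows that, for fixed $\alpha$, Theorem 2 also holds for this nonrandomized rank test.

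For the converse, define the minimax power

$$\beta(A,z)=\sup_\phi\ \inf\{\mathbb E_{R,\rho}\phi:\ R\in\mathcal R(A),\ z(R,\rho)\ge z\}.$$

The supremum is over all level-$\alpha$ tests that know $A$ and $z$ and observe the $(Z_i,W_i)$ directly.

**Theorem 3.** *Assume (P) at the scale $A$. If $m_A\to\infty$ or $z\to-\infty$, then*

$$\beta(A,z)\le\alpha+(1-\alpha)\Phi(z)+o(1).$$

The term $\alpha$ is what guessing earns. To collect it, fix $\delta\in(0,\alpha)$, run our test at level $\delta$, and if it accepts, reject anyway with probability $\alpha-\delta$. The resulting test $\phi_\delta$ has level $\alpha$, and Theorems 2 and 3 give the following.

**Corollary 1.** *Assume (P) and (C$_\gamma$) for some $\gamma<1/2$. If $m_A\to\infty$, then for every fixed $z\in\mathbb R$,*

$$\beta(A,z)\to\alpha+(1-\alpha)\Phi(z).$$

*The rank test $\phi_\delta$, which does not depend on $A$ or $z$, attains this limit to within $\delta$.*

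The corollary covers every library that meets the assumptions of WFPY. For regions of a fixed size $a\ge3$, Theorems 2(ii) and 3 locate the boundary up to an additive constant. Detection is consistent if $aI(\rho)-\log n\to\infty$, and no test beats guessing if $aI(\rho)-\log n\to-\infty$.

A new test is needed for these conclusions. The statistic of WFPY is

$$T^*=\max_{R\in\mathcal R}\frac{L_R-2\log(n/|R|)}{\log\log(n/|R|)},\qquad L_R=2(|R|-2)I(\hat r_R),$$

where $\hat r_R$ is Pearson's correlation on $R$.

**Proposition 2.** *Let $f$ and $g$ be affine, and let $\mathcal R$ consist of $\lfloor n/a\rfloor$ disjoint sets of size $a$, where $a\to\infty$ and $a=o((\log n)^{2/3})$. If $aI(\rho)=(1+1/a)\log(n/a)$, then the level-$\alpha$ test based on $T^*$ has power at most $\alpha+o(1)$, whereas the test based on $T$ has power tending to one.*

This example has $\delta_n=2/a$ in (2). Taking $a=o(\sqrt{\log n})$ shows that Theorem 2 of WFPY, as stated, needs a further restriction on $|R|$. Our Theorem 2 shows that their boundary is nevertheless attainable at those sizes.

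Our last result shows that the loss $m^{\gamma-1/2}$ in Theorem 2 cannot be avoided for convex regions.

**Theorem 4.** *Let $\mathcal R=\mathcal R_{\rm conv}$, suppose that $m_A\to\infty$, and put $\kappa=m_A^{(d-3)/(2d+2)}$. There are constants $0<c<C$, depending only on $d$ and $M$, such that for every sequence $z$,*

$$\alpha+(1-\alpha)\Phi(z-C\kappa)-o(1)\ \le\ \beta(A,z)\ \le\ \alpha+(1-\alpha)\Phi(z-c\kappa)+o(1).$$

There are thus three regimes.

- For $d=2$, $\kappa\to0$. An arbitrary convex outline can be detected with the same limiting power as a square.
- For $d=3$, $\kappa=1$. Consistent detection is still possible exactly when $z\to\infty$, but every test loses power inside the transition. In particular, Corollary 1 fails at $\gamma=1/2$.
- For $d\ge4$, $\kappa\to\infty$. The boundary is $|R|I(\rho)=\lambda_{|R|}+\Theta\big(m_{|R|}^{(d-1)/(d+1)}\big)$, and $z\to\infty$ is no longer sufficient for any test.

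We do not identify the best constants in Theorem 4 for $d\ge3$, nor the power curve when $m_A$ stays bounded.

## 5 Proofs of Main Results

Unnumbered constants $c$ and $C$ may change from line to line. The function $(s,u)\mapsto s(1-e^{-2u/s})$ is increasing in both arguments and homogeneous of degree one. Consequently,

$$s\sim a\ \text{ and }\ u\sim\lambda_a\quad\Longrightarrow\quad s(1-e^{-2u/s})\sim\sigma_a^2. \tag{5}$$

In particular, $aI(\rho)\sim\lambda_a$ implies $a\rho^2\sim\sigma_a^2$.

The likelihood ratio $\Lambda_{S,\theta}=d\mathbb P_{S,\theta}/d\mathbb P_0$ satisfies

$$\log\Lambda_{S,\theta}=|S|I(\theta)+\frac\theta{1-\theta^2}H_{S,\theta},\qquad H_{S,\theta}=\sum_{i\in S}\Big\{Z_iW_i-\frac\theta2(Z_i^2+W_i^2)\Big\}. \tag{6}$$

Put $U_i=(Z_i+W_i)/\sqrt2$ and $V_i=(Z_i-W_i)/\sqrt2$. At a pixel with correlation $\rho$ these are independent, with variances $1+\rho$ and $1-\rho$. Substituting in (6) shows that, under $\mathbb P_{R,\rho}$ with $|R|=a$,

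$$\log\Lambda_{R,\rho}=aI(\rho)+\rho\sqrt a\,G_a,\qquad G_a=\frac1{2\sqrt a}\sum_{i=1}^a(\xi_i^2-\zeta_i^2), \tag{7}$$

for independent standard normal $\xi_i,\zeta_i$. The variable $G_a$ has mean zero and variance one, and is asymptotically normal as $a\to\infty$.

A tilde on $U$, $V$ or $H$ means that it is computed from the scores $(\tilde Z_i,\tilde W_i)$.

**Proof of Theorem 1.** Under the null, the two rank vectors are independent uniform permutations. The $2n$ scores are therefore independent standard normal variables, whatever $f$ and $g$ are.

Given $x>0$, choose $\theta>0$ with $|S|I(\theta)=x$. By (6) and Markov's inequality,

$$\mathbb P_0(r_S>\theta)=\mathbb P_0(H_{S,\theta}>0)=\mathbb P_0(\Lambda_{S,\theta}>e^x)\le e^{-x}.$$

By symmetry, $\mathbb P_0(|S|I(r_S)>x)\le2e^{-x}$. A union bound gives

$$\mathbb P_0(T>x)\le2e^{-x}\sum_A\frac1{(1+m_A)^2}\le2e^{-x}\sum_{k\ge0}\Big\{\frac1{(3\cdot2^k)^2}+\frac1{(2+k\log2)^2}\Big\}\le3e^{-x}.\qquad\square$$

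**Proof of Theorem 2.** By symmetry, assume $\rho\ge0$. Let $a=|R|$, let $A$ be the scale of $R$, let $S$ be its representative, and let $s=|S|$. Passing to subsequences, we may assume that $A$ is always small or always large.

Note that $\lambda_A\le\lambda_a\le2\lambda_A$ and $m/2\le m_A\le2m$. By (3), there is a constant $C_2=C_2(c_0,\gamma)$ such that

$$b:=\lambda_a+C_2m^\gamma+\log(3/\alpha)\ \ge\ \log|\mathcal S(A)|+2\log(1+m_A)+\log(3/\alpha).$$

We have $b=\lambda_a+O(m)$ in both parts of the theorem, and $b\sim\lambda_a$ in part (i). Define $\theta>0$ by $sI(\theta)=b$. Then $r_S>\theta$ implies $T>\log(3/\alpha)\ge q_\alpha$.

Put $\bar\rho=\rho|R\cap S|/s$ and

$$y=\sqrt s\,(\operatorname{artanh}\bar\rho-\operatorname{artanh}\theta)=\int_b^{sI(\bar\rho)}\frac{du}{\sqrt{s(1-e^{-2u/s})}}. \tag{8}$$

The second equality follows from $I(\tanh t)=\log\cosh t$. We first prove two claims.

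(a) In either part of the theorem, if $y\to\infty$ then $\mathbb P_{R,\rho}(r_S>\theta)\to1$.

(b) In part (i), if $y\to y_0\in\mathbb R$ then $\liminf\mathbb P_{R,\rho}(r_S>\theta)\ge\Phi(y_0)$.

Let $D_i=\tilde Z_i-Z_i$ and $D_i'=\tilde W_i-W_i$. By Lemma 1, their second moments are at most $\eta^2=4\pi(1+\log n)/n$.

*Small scales.* Here $S=R$ and $a\le1+\log n$. Write $t=\operatorname{artanh}\theta$, and let $\|\cdot\|$ be the Euclidean norm over the coordinates in $R$. The event $r_S>\theta$ is the event $\|\tilde U\|>e^t\|\tilde V\|$.

Now $\|U\|=\sqrt{1+\rho}\,\chi$ and $\|V\|=\sqrt{1-\rho}\,\chi'$, where $\chi$ and $\chi'$ are independent chi variables with $a$ degrees of freedom. By the triangle inequality, $r_S>\theta$ whenever

$$\chi-e^{-y/\sqrt a}\chi'>e^t\big(\|\tilde U-U\|+\|\tilde V-V\|\big). \tag{9}$$

Since $a\ge3$ and $b=\lambda_a+O(a)$,

$$e^t\le2\cosh t=2e^{b/a}=O(n^{1/3}).$$

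The right side of (9) is therefore $O_p(n^{1/3}\eta\sqrt a)=O_p(n^{-1/6}\log n)=o_p(1)$.

The left side of (9) increases with $y$. If $a\to\infty$ and $y\to y_0$, it converges in distribution to $N(y_0,1)$. This proves (b), and also (a) when $a\to\infty$. If $a$ is constant and $y\to\infty$, the left side converges to $\chi>0$. Claim (a) follows by taking subsequences.

*Large scales.* Here $a\to\infty$ and $a\ge\lambda_a/4$. With $\epsilon=\lambda_A^{\gamma-1}/4\le1/4$, condition (4) gives

$$|s-a|\le\epsilon a,\qquad(1-\epsilon)\rho\le\bar\rho\le\rho. \tag{10}$$

Thus $b/s$ is bounded, so $\theta$ stays away from one. Also $s\theta^2\le2b=O(\log n)$.

Write $H=H_{S,\theta}$ and $\mu=\sqrt s(\bar\rho-\theta)$. The event $r_S>\theta$ is the event $\tilde H>0$, and

$$\tilde H-H=\sum_{i\in S}(D_iW_i+D_i'Z_i+D_iD_i')-\frac\theta2\sum_{i\in S}\big\{D_i(\tilde Z_i+Z_i)+D_i'(\tilde W_i+W_i)\big\}.$$

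Let $\rho_i=\rho\mathbf 1(i\in R)$. We can write $W_i=\rho_iZ_i+\sqrt{1-\rho_i^2}\,\xi_i$, where the $\xi_i$ are independent standard normal variables. They are independent of $(Z,Z')$, and hence of all the $D_i$. Therefore

$$\mathbb E\Big|\sum_{i\in S}D_iW_i\Big|\le\rho s\eta+\sqrt s\,\eta.$$

The same bound holds for $\sum D_i'Z_i$. Applying the Cauchy–Schwarz inequality to the other terms gives

$$\frac{\mathbb E|\tilde H-H|}{\sqrt s}\le2\eta\sqrt s(\rho+\theta)+2\eta+\sqrt s\,\eta^2=o(1+|\mu|), \tag{11}$$

where the last step uses $\sqrt s\rho\le\frac43(\sqrt s\theta+|\mu|)$.

The variable $H/\sqrt s$ has mean $\mu$. The summands of $H$ are independent, with variances $(1-\theta\rho_i)^2+(\rho_i-\theta)^2\le2$ and bounded fourth moments.

If $y\to\infty$, then $\mu\to\infty$, because $s\to\infty$ and $\theta$ stays away from one. Claim (a) follows from (11) and Chebyshev's inequality.

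In the setting of (b), we have $\epsilon\to0$, $\mu=y_0(1-\theta^2)+o(1)$ and $\rho-\theta\to0$. Hence $\operatorname{Var}(H)/s=(1-\theta^2)^2+o(1)$. By Lyapunov's theorem and (11), $\tilde H/\{\sqrt s(1-\theta^2)\}$ converges in distribution to $N(y_0,1)$, which proves (b).

*Part (i).* By the claims and a subsequence argument, it suffices to show that $\liminf y\ge x$ whenever $z(R,\rho)\ge x+C_1m^{\gamma-1/2}$ for a fixed $x\in\mathbb R$. This hypothesis implies

$$aI(\rho)\ge\lambda_a+x\sigma_a+C_1m^\gamma/2.$$

Since $y$ increases with $\rho$, we may assume equality here. Then $aI(\rho)\sim\lambda_a$.

At a large scale it follows that $I(\rho)\le5$ eventually. Convexity and (10) give

$$I(\rho)-I(\bar\rho)\le\epsilon\rho I'(\rho)=\epsilon(e^{2I(\rho)}-1)\le C\epsilon I(\rho).$$

Since $s\ge(1-\epsilon)a$ and $\epsilon\lambda_a\le Cm^\gamma$, we obtain $sI(\bar\rho)\ge aI(\rho)-C_3m^\gamma$ for an absolute constant $C_3$. At a small scale this inequality is trivial.

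Take $C_1=2(C_2+C_3)$. Then

$$sI(\bar\rho)\ge b':=b+x\sigma_a-\log(3/\alpha)=b+(x+o(1))\sigma_a.$$

By (5), the integrand in (8) is $(1+o(1))/\sigma_a$ uniformly between $b$ and $b'$. Hence $\liminf y\ge x$.

*Part (ii).* At a small scale, $a$ is bounded and $aI(\rho)-b\to\infty$. By (8), $y\ge(aI(\rho)-b)/\sqrt a\to\infty$.

At a large scale, $b$ and $s\theta^2$ are bounded. Since $a\to\infty$ and $aI(\rho)\to\infty$, we have $a\rho^2\to\infty$, and so $y\ge\mu\to\infty$. In both cases claim (a) applies. $\square$

**Proof of Theorem 3.** Passing to a subsequence, assume that $z$ converges in $[-\infty,\infty]$. There is nothing to prove if the limit is $+\infty$.

Take disjoint $R_1,\dots,R_N\in\mathcal R(A)$ with $N\ge c_1n/A$, and let $a_j=|R_j|$. Choose $\rho_j\ge0$ with

$$a_jI(\rho_j)=\max\{\lambda_{a_j}+z\sigma_{a_j},0\}.$$

Then $z(R_j,\rho_j)\ge z$. If some $\rho_j$ is zero, then $\beta(A,z)\le\alpha$, so assume that all are positive.

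We apply Lemma 2 with $\mathbb Q_j=\mathbb P_{R_j,\rho_j}$ and $u=Ne^{-h}$. Since $\log N\ge\lambda_{a_j}-C$, (7) gives

$$\beta(A,z)\le\alpha+(1-\alpha)\max_j\mathbb P\big(\rho_j\sqrt{a_j}\,G_{a_j}>-z\sigma_{a_j}-C-h\big)+e^{-h/2}.$$

If $z$ has a finite limit, take $h=m_A^{1/4}\to\infty$. By (5), $a_j\rho_j^2\sim\sigma_{a_j}^2\asymp m_A$ uniformly in $j$, so the maximum is $\Phi(z)+o(1)$.

If $z\to-\infty$, take $h=|z|^{1/2}$. Now $a_j\rho_j^2\le\sigma_{a_j}^2$ and $\sigma_{a_j}\ge1/2$, so the maximum tends to zero by Chebyshev's inequality. $\square$

**Proof of Theorem 4.** Put $m=m_A$ and $\gamma=(d-1)/(d+1)$, so that $\kappa=m^{\gamma-1/2}$. The first inequality follows by applying Proposition 1 and Theorem 2 to $\phi_\delta$ and letting $\delta\downarrow0$.

For the second, it suffices to show that $\limsup\beta(A,z)\le\alpha+(1-\alpha)\Phi(x)$ whenever $z\le x+c\kappa$ for a fixed $x\in\mathbb R$.

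*A family of shapes.* Take the digital ball $F$ of Lemma 4, and label its $2K$ caps $E_{k,e}$, with $1\le k\le K$ and $e\in\{0,1\}$. For $\omega\in\{0,1\}^K$, let

$$R_\omega=F\setminus\bigcup_{k=1}^KE_{k,\omega_k}.$$

Each $R_\omega$ is the intersection of $\mathbb Z^d$ with a convex set. Since $Kw=O(Am^{\gamma-1})=o(A)$, they all have the same size $a=|F|-Kw\sim3A/4$.

A ball of radius $r$ has volume exceeding that of its inscribed cube, $(2r/\sqrt d)^d$, by a fixed factor. Hence $\operatorname{diam}(R_\omega)\le\sqrt d\,a^{1/d}$ eventually. As $n/A\to\infty$, we can place $N\ge cn/A$ disjoint lattice translates of $F$ in $\mathbb I$. The corresponding translates of every $R_\omega$ belong to $\mathcal R(A)$.

*The likelihood ratio in one translate.* Suppose that $\rho>0$ and $aI(\rho)\sim\lambda_a$. Let $\Lambda=2^{-K}\sum_\omega\Lambda_{R_\omega,\rho}$. For any fixed $\omega$,

$$\Lambda=\Lambda_{R_\omega,\rho}\prod_{k=1}^K\frac{1+\Xi_k}2,\qquad\Xi_k=\frac{\Lambda_{E_{k,\omega_k},\rho}}{\Lambda_{E_{k,1-\omega_k},\rho}}.$$

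Under $\mathbb P_{R_\omega,\rho}$, the $\Xi_k$ are independent with mean one. The Hellinger affinity between the laws of a pair with correlations $0$ and $\rho$ is $(1-\rho^2)^{1/4}(1-\rho^2/4)^{-1/2}$. Therefore

$$\mathbb E\sqrt{\Xi_k}=\Big(\frac{\sqrt{1-\rho^2}}{1-\rho^2/4}\Big)^w\le(1-\rho^2/4)^w\le e^{-w\rho^2/4}.$$

By (5), $w\rho^2\sim w\sigma_a^2/a$, which is bounded below by a positive constant depending only on $d$.

Any nonnegative variable $\Xi$ of mean one satisfies $1-\mathbb E\sqrt\Xi=\frac12\mathbb E(\sqrt\Xi-1)^2$. Also, $|\sqrt{(1+t)/2}-1|\ge|\sqrt t-1|/4$ for $t\ge0$. It follows that eventually

$$1-\mathbb E\sqrt{(1+\Xi_k)/2}\ \ge\ \tfrac1{16}\big(1-\mathbb E\sqrt{\Xi_k}\big)\ \ge\ c_2,$$

where $c_2>0$ depends only on $d$. Markov's inequality, applied to the square root of the product, gives

$$\mathbb P_{R_\omega,\rho}\big(\log\Lambda>\log\Lambda_{R_\omega,\rho}-c_2K\big)\le e^{-c_2K/2}\to0. \tag{12}$$

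*Conclusion.* Choose $\rho$ by $aI(\rho)=\lambda_a+x\sigma_a+c_2K$. Since $K\asymp m^\gamma$, we have $aI(\rho)\sim\lambda_a$ and $z(R_\omega,\rho)\ge x+c\kappa$ for some $c>0$ depending only on $d$.

Apply Lemma 2 with $u=Ne^{-m^{1/4}}$, taking $\mathbb Q_j$ to be the uniform mixture over $\omega$ in the $j$th translate. By (7), (12) and $\log N\ge\lambda_a-C$,

$$p\le\mathbb P\big(\rho\sqrt a\,G_a>-x\sigma_a-C-m^{1/4}\big)+o(1)\to\Phi(x).$$

The worst-case power of a test is at most its average power under the $\mathbb Q_j$, so the result follows. $\square$

## Appendix – Auxiliary Results and Proofs

We first bound the error made by replacing the latent variables with scores.

**Lemma 1.** *Under any $\mathbb P_{R,\rho}$, each $\tilde Z_i$ is standard normal and $\mathbb E(\tilde Z_i-Z_i)^2\le4\pi(1+\log n)/n$. The same holds for $\tilde W_i$.*

**Proof.** The $Z_i$ are independent standard normal variables under every alternative. The rank of $Z_i$ is thus uniform and independent of the order statistics $Z_{(j)}$. This gives the first assertion, and also

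$$\mathbb E(\tilde Z_i-Z_i)^2=\frac2n\sum_{j=1}^n\operatorname{Var}Z_{(j)}.$$

By the Mills ratio bound, $\psi=\log\{\Phi/(1-\Phi)\}$ has derivative at least $\sqrt{2/\pi}$. Hence $\operatorname{Var}Z_{(j)}\le\frac\pi2\operatorname{Var}\psi(Z_{(j)})$.

The variable $\psi(Z_{(j)})$ is distributed as the logarithm of a ratio of independent gamma variables with shapes $j$ and $n+1-j$. The logarithm of a gamma variable with shape $j$ has variance $\sum_{k\ge j}k^{-2}\le2/j$. Summing over $j$ completes the proof. $\square$

The next lemma is a form of the truncated second moment method; see Ingster and Suslina (2003).

**Lemma 2.** *Let $\mathbb Q_1,\dots,\mathbb Q_N$ have densities $\Lambda_j$ with respect to $\mathbb P_0$ that are independent under $\mathbb P_0$. For $u>0$, put $p=N^{-1}\sum_j\mathbb Q_j(\Lambda_j>u)$. Every level-$\alpha$ test $\phi$ satisfies*

$$\frac1N\sum_j\mathbb E_{\mathbb Q_j}\phi\le\alpha+(1-\alpha)p+\sqrt{u/N}.$$

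**Proof.** Under $\mathbb P_0$, the variable $\bar\Lambda=N^{-1}\sum_j\Lambda_j\mathbf 1(\Lambda_j\le u)$ has mean $1-p$ and variance at most $u/N$. The average power is at most

$$p+\mathbb E_0(\phi\bar\Lambda)\le p+\alpha(1-p)+\sqrt{u/N}.\qquad\square$$

We turn to lattice geometry. The following proof uses the decomposition into simplicial cones familiar from Ehrhart theory.

**Lemma 3.** *Let $P\subset\mathbb R^d$ be a convex polytope with vertices in $\mathbb Z^d$ and with the origin in its interior. For $0<\epsilon<1$,*

$$\big|\big((1+\epsilon)P\setminus P\big)\cap\mathbb Z^d\big|\le(d+1)!\,\epsilon\operatorname{vol}(P).$$

**Proof.** Triangulate the boundary of $P$ using its vertices, and consider one simplex, with vertices $v_1,\dots,v_d$. For $x=\sum_it_iv_i$, put $h(x)=\sum_it_i$. The points of the shell in the cone over this simplex are those with all $t_i\ge0$ and $1<h(x)\le1+\epsilon$.

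The group $\mathbb G=\mathbb Z^d/(\mathbb Zv_1+\dots+\mathbb Zv_d)$ has order $|\det(v_1,\dots,v_d)|$. The map $h$ modulo one is a homomorphism from $\mathbb G$ onto $q^{-1}\mathbb Z/\mathbb Z$ for some integer $q\ge1$. Its fibers have equal size, so exactly $|\mathbb G|\lfloor\epsilon q\rfloor/q\le\epsilon|\mathbb G|$ classes are mapped into $(0,\epsilon]$.

A class determines the fractional parts of the $t_i$. For a point of the shell in this cone, the integer parts are nonnegative and sum to at most one, which leaves at most $d+1$ choices. Finally, the orders $|\mathbb G|$ sum to $d!\operatorname{vol}(P)$ over all the simplices. $\square$

Removing disjoint caps from a ball is the classical way to construct many convex sets (Dudley, 1974; Bronshtein, 1976). We need a lattice version that remains valid when each cap holds only a few points. That extreme case corresponds to the vertex count for the integer hull of a ball, due to Bárány and Larman (1998).

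**Lemma 4.** *Let $m\le A$, $m\to\infty$ and $\gamma=(d-1)/(d+1)$. There is a ball of volume $3A/4$ whose set $F$ of lattice points has $|F|\sim3A/4$ and contains $2K$ disjoint subsets of $w$ points each, where $K\asymp m^\gamma$ and $w\asymp A/m$. Each subset is the intersection of $F$ with a half-space. The implied constants depend only on $d$.*

**Proof.** Let $B$ be a ball of volume $3A/4$, with center $x_0$ and radius $r$. Since $r\to\infty$, it contains $(1+o(1))3A/4$ lattice points, uniformly in $x_0$. Put $\tau=m^{-1/(d+1)}$. For a unit vector $u$, consider the cap

$$B_u=\{x\in B:(x-x_0)\cdot u>r(1-\tau^2)\}.$$

It has volume $v\asymp r^d\tau^{d+1}\asymp A/m$, so $v\ge c$. It lies within distance $\sqrt2r\tau$ of $x_0+ru$. Choose $J\asymp\tau^{-(d-1)}=m^\gamma$ unit vectors at mutual distance at least $3\tau$. Their caps are disjoint.

Rotate these vectors by a common uniform random rotation, and independently take $x_0$ uniform on $[0,1]^d$. The number $\nu$ of lattice points in a given cap has mean $v$, and

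$$\mathbb E\nu^2=\sum_{k\in\mathbb Z^d}\mathbb E\operatorname{vol}\big(B_u\cap(B_u-k)\big).$$

The intersection is empty unless $|k|\le3r\tau$ and $|k\cdot u|\le r\tau^2$. For $k\ne0$, the latter event has probability at most $Cr\tau^2/|k|$. Since $d\ge2$,

$$\mathbb E\nu^2\le v\Big(1+C\sum_{0<|k|\le3r\tau}\frac{r\tau^2}{|k|}\Big)\le v(1+Cr^d\tau^{d+1})\le Cv^2.$$

The Paley–Zygmund inequality gives $\mathbb P(\nu\ge v/2)\ge c$. For some center and rotation, therefore, at least $cJ$ caps contain $w=\lceil v/2\rceil$ or more lattice points. Retain an even number $2K\asymp m^\gamma$ of them.

For each retained cap, perturb $u$ so that $x\mapsto x\cdot u$ is injective on $F$ and its previous strict inequalities on $F$ are preserved. The $w$ points of $F$ with the largest values then lie in the original cap and are cut off by a half-space. $\square$

**Proof of Proposition 1.** We use two published results.

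- Bárány and Vershik (1992): up to affine bijections of $\mathbb Z^d$, the number of $d$-dimensional convex lattice polytopes of volume at most $V$, where $V\ge1$, is at most $\exp(C_dV^{(d-1)/(d+1)})$.
- Bronshtein (1976): for $0<\delta<1$, the nonempty compact convex subsets of $[0,1]^d$ have a $\delta$-net in Hausdorff distance consisting of at most $\exp(C_d\delta^{-(d-1)/2})$ convex sets.

The diameter bound provides a family of at most $Cn/A$ cubes, of a common side $D\asymp A^{1/d}$, such that every $R\in\mathcal R(A)$ lies in one of them. Each cube has at most $CA$ lattice points. It suffices to represent the regions in one cube $Q$ by $\exp(Cm_A^\gamma)$ sets.

If $A$ is below a fixed constant, take all these regions. Otherwise $|R|>A/2$ exceeds the $O(D^{d-1})$ lattice points that $Q$ can have in a hyperplane. Thus $P=\operatorname{conv}(R)$ is $d$-dimensional, $R=P\cap\mathbb Z^d$, and $\operatorname{vol}(P)\le CA$.

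*Small scales.* An affine map is determined by the images of $d+1$ affinely independent points. Each equivalence class of lattice polytopes therefore has at most $(CA)^{d+1}$ members inside $Q$. By the Bárány–Vershik bound, $Q$ contains at most $\exp(CA^\gamma)$ regions. Since $m_A=A$, we may take them all.

*Large scales.* A triangulation of $P$ that uses every point of $R$ as a vertex has at least $|R|/(d+1)$ simplices, each of volume at least $1/d!$. Hence $\operatorname{vol}(P)\ge cA$.

The inradius of a convex polytope is at least its volume divided by its surface area, and the surface area of $P$ is at most that of $Q$. So $P$ contains a ball of radius $cD$. For $A$ above a fixed constant, we may halve $c$ and take the center to be a lattice point $o$.

Take a $\delta D$-net of the convex subsets of $Q$, and replace each member by its closed $\delta D$-neighborhood. One of the resulting sets $\Gamma$ contains $P$ and lies within distance $2\delta D$ of it. Because of the ball around $o$,

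$$P\subset\Gamma\subset o+(1+C\delta)(P-o).$$

By Lemma 3, $S=\Gamma\cap\mathbb I$ satisfies $R\subset S$ and $|S\setminus R|\le C\delta A$. Choosing $\delta=c\lambda_A^{\gamma-1}$ with $c$ small enough gives (4). The logarithm of the number of sets is at most $C\delta^{-(d-1)/2}\le C\lambda_A^\gamma=Cm_A^\gamma$. $\square$

**Proof of Proposition 2.** Put $L=\log(n/a)$, so that $L/a\gg\sqrt a$. The library satisfies (C$_\gamma$) for every $\gamma$, and $z(R,\rho)\ge(L/a-1)/\sqrt a\to\infty$. The claim about $T$ follows from Theorem 2.

The test based on $T^*$ rejects for large values of $\max_RL_R$. Under the null, $1-\hat r_R^2$ has the $\mathrm{Beta}((a-2)/2,1/2)$ distribution. Dropping the factor $(1-t)^{-1/2}$ from its density and bounding the beta function by $\pi$ gives

$$\mathbb P_0(L_R>x)\ge e^{-x/2}/(2a),\qquad x>0.$$

At $x=2L-4\log a$ this bound equals $a^2/(2n)$. There are $\lfloor n/a\rfloor$ independent statistics, so their maximum exceeds this $x$ with probability tending to one. The critical value is thus eventually at least $2L-4\log a$.

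On the correlated region, $1-\hat r_R^2$ is the residual sum of squares divided by the total sum of squares in the regression of $W$ on $Z$. These have distributions $(1-\rho^2)\chi^2_{a-2}$ and $\chi^2_{a-1}$. Hence

$$L_R=2(a-2)I(\rho)+O_p(\sqrt a)\le2L-2L/a+O_p(\sqrt a),$$

which is below the critical value with probability tending to one. The other regions keep their null distribution, so they cause a rejection with probability at most $\alpha$. $\square$
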